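\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\id}{id}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Observer-Refocusing Spacetimes and the Bott--Samelson Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

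\begin{abstract}
A spacetime is observer-refocusing if all the light rays from some event meet the world line of one observer. These spacetimes generalize Riemannian manifolds in which every geodesic from a given point returns to that point. If the rays all meet at a single event, the Bott--Samelson theorem says that the Cauchy surface has finite fundamental group, and that the cohomology ring of its universal cover has one generator. Bauermeister extended the first conclusion, under suitable conditions, to observer-refocusing spacetimes. We prove that the second conclusion fails, even if the rays meet the observer at only finitely many events. Every product of spheres of dimension at least two is the Cauchy surface of such a spacetime, and every finite group is the fundamental group of one.
\end{abstract}

\maketitle

\section{Introduction}

Observer-refocusing spacetimes are a Lorentzian counterpart, due to Bauermeister \cite{Bau}, of the $Z^x$ manifolds in Besse's book \cite{Bes}. A complete Riemannian manifold is $Z^x$ if every geodesic from the point $x$ returns to $x$. It is $Y^x_l$ if all the unit speed geodesics from $x$ return at the same time $l$. Likewise, a globally hyperbolic spacetime is \emph{observer-refocusing} if all the light rays from some event meet one timelike curve, and it is \emph{strongly refocusing} if they all pass through one other event. We assume throughout that space has dimension at least two.

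In each pair, the second condition severely restricts the topology. By work of Bott \cite{Bot}, Samelson \cite{Sam}, and B\'erard-Bergery \cite{BB}, a $Y^x_l$ manifold $M$ has the following properties.
\begin{enumerate}[label=(\Alph*)]
\item $M$ is compact, and $\pi_1(M)$ is finite.
\item The integral cohomology ring of the universal cover of $M$ is generated by one element.
\end{enumerate}
The same holds for the Cauchy surface of a strongly refocusing spacetime. Here (A) is due to Chernov and Nemirovski \cite{CN}, and (B) follows from the contact Bott--Samelson theorem of Frauenfelder, Labrousse, and Schlenk \cite{FLS}; see also Dahinden \cite{Dah}.

How much of this survives if the rays arrive at different times? Bauermeister \cite{Bau} proves (A) for $Z^x$ manifolds with bounded return times and, under suitable conditions, for observer-refocusing spacetimes. He also proves that real analytic observer-refocusing spacetimes are strongly refocusing, so these satisfy (B) as well. For smooth spacetimes, this leaves open whether (B) holds, and which finite groups can occur in (A).

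We answer both questions. Call a closed connected Riemannian manifold of dimension at least two a \emph{Besse manifold} if its geodesic flow is periodic. Round spheres and projective spaces are examples. The following is the first part of Theorem \ref{thm:main}.

\begin{theorem*}
Let $M$ be a product of two or more Besse manifolds. Then $\R\times M$ carries a smooth globally hyperbolic Lorentzian metric, with Cauchy surfaces $\{t\}\times M$, and a timelike curve through distinct events $e_0,e_1,\dots,e_l$, such that every light ray through $e_0$ passes through one of $e_1,\dots,e_l$.
\end{theorem*}

The second part of Theorem \ref{thm:main} treats certain finite quotients of these products. We deduce Corollaries \ref{cor:BS} and \ref{cor:groups}:

\begin{corollary*}
For every $n\geq 4$, property \textup{(B)} fails for the $n$-dimensional Cauchy surface of some observer-refocusing spacetime. Every finite group is the fundamental group of an observer-refocusing spacetime.
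\end{corollary*}

In dimensions two and three, a manifold satisfying (A) is covered by a sphere, by the classification of surfaces and the Poincar\'e conjecture. So four is the lowest dimension in which (A) can hold without (B). Our metrics depend on time in an essential way, and we do not settle the corresponding questions for $Z^x$ manifolds.

We treat a time-dependent metric as a control that steers the light front. The main difficulty is that light moves only forward. However, if all factors of $M$ but one are made very large, then the light flow is almost periodic, away from the covectors that vanish on that factor. There it can almost be run backward. Reversing a recurrent drift and then taking Lie brackets is a classical technique of control theory, going back to Lobry \cite{Lob} and to Jurdjevic and Kupka \cite{JK}. Agrachev and Caponigro \cite{AC} study controllability on diffeomorphism groups when the vector fields may be multiplied by functions. We identify the Lie algebra that Lorentzian metrics generate in our situation, turn approximate focusing into exact focusing, and keep track of the rays that we cannot yet steer.

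The sections follow the steps of the construction. In Section \ref{sec:rays}, we describe light rays in Hamiltonian terms, and introduce the blocks from which we build our spacetimes. In Section \ref{sec:flows}, we show that one periodic flow lets blocks approximate a large class of contact flows. In Section \ref{sec:focus}, we focus a piece of a front exactly. In Section \ref{sec:main}, we arrange for one observer to meet all the rays, and prove the main theorem. In Section \ref{sec:nonexample}, we show that the direct analogue of observer-refocusing for positive Legendrian isotopies does not even imply (A).

\section{Light Rays and Blocks}\label{sec:rays}

\subsection{Light rays}

For a manifold $P$, let $S^*P=(T^*P\smallsetminus 0)/\R_{>0}$ be its cosphere bundle, and let $S_p$ be the fibre over $p$. A \emph{Hamiltonian} on an open subset of $S^*P$ is a smooth function, homogeneous of degree one, on the corresponding cone in $T^*P$. The flow of a Hamiltonian $H$ descends to a contact flow $\varphi_H^t$. A submanifold of $S^*P$ is Legendrian if its cone is Lagrangian. Convergence of maps always means uniform convergence of all derivatives on compact sets.

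\begin{definition}[Media and observers]
A \emph{medium} on $P$ is a smooth family $(g_t,Y_t)$ of Riemannian metrics and vector fields on $P$, with $t$ in an interval $I$. Its \emph{rays} are the trajectories in $S^*P$ of the time-dependent Hamiltonian
\begin{equation}\label{eq:H}
H_t(\zeta)=|\zeta|_{g_t}+\zeta(Y_t).
\end{equation}
An \emph{observer} is a piecewise smooth curve $c:I\to P$ such that $|\dot c-Y_t|_{g_t}<1$. It \emph{meets} a ray at time $t$ if the ray lies over $c(t)$ at that time.
\end{definition}

A medium defines the Lorentzian metric
\begin{equation}\label{eq:metric}
-dt^2+g_t(dx-Y_t\,dt,\ dx-Y_t\,dt)
\end{equation}
on $I\times P$. The dual quadratic form takes $\tau\,dt+\zeta$ to $-(\tau+\zeta(Y_t))^2+|\zeta|_{g_t}^2$. Hence the null geodesics, parametrized by $t$, are the graphs of the projections of the rays to $P$. The timelike curves are the graphs of the observers. Note that the integral curves of $Y_t$ are observers. If $P$ is closed and $I=\R$, then every inextendible causal curve meets each $\{t\}\times P$ exactly once, so \eqref{eq:metric} is globally hyperbolic.

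\subsection{Blocks}

Fix a closed connected manifold $N$ and an integer $m\geq 0$, and set
\[
P=N\times\R^m.
\]
We write points of $P$ as $(x,y)$ and covectors as $(\xi,\eta)$. We say \emph{invariant} for invariant under the translations of $\R^m$. Fix the product $g_0$ of a metric on $N$ and the Euclidean metric, and denote its geodesic flow on $S^*P$ by $\varphi^t$. Let
\[
Z=\{\eta=0\}\subseteq S^*P.
\]
Then $Z/\R^m=S^*N$. If $m=0$, then $Z=S^*P$.

\begin{definition}[Blocks]
A \emph{block} is a medium on $P$ over an interval $[0,T]$ such that
\begin{itemize}
\item each $g_t$ is invariant;
\item $Y_t$ is the sum of a smooth family of invariant vector fields, and a compactly supported smooth family of vector fields tangent to the factors $\{x\}\times\R^m$;
\item $(g_t,Y_t)=(g_0,0)$ for $t$ near $0$ and near $T$.
\end{itemize}
Its \emph{propagator} is the time-$T$ map of \eqref{eq:H}. This is a contactomorphism of $S^*P$.
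\end{definition}

Blocks can be concatenated, and their propagators then compose. Along $\eta=0$, the Hamiltonian of a block does not depend on $y$. Therefore every propagator preserves $Z$, and induces a diffeomorphism of $S^*N$. The flows of invariant Hamiltonians also preserve $Z$.

\begin{definition}[Attainable maps]
A smooth map from an open subset $U\subseteq S^*P$ to $S^*P$ is \emph{attainable} if it is the limit, on $U$, of a sequence of propagators.
\end{definition}

Compositions of attainable maps are attainable. By a diagonal argument, limits of attainable maps are attainable, and it suffices to check attainability on relatively compact open subsets.

\begin{example}\label{ex:constant}
Let $g$ be an invariant metric, let $Y$ be an invariant vector field, and let $H(\zeta)=|\zeta|_g+\zeta(Y)$. Then $\varphi_H^t$ is attainable for $t>0$. Indeed, take the constant medium $(g,Y)$ for time $t$, and join it at both ends to $(g_0,0)$ by convex interpolation, over time intervals whose lengths tend to zero.
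\end{example}

\subsection{Periodic cometrics}

\begin{definition}[Periodic cometrics]
A \emph{periodic cometric} on $N$ is a smooth non-negative quadratic form $Q$ on $T^*N$, of constant rank $r$ with $2\leq r<\dim N$, such that the Hamiltonian flow of $h=\sqrt Q$ on $\{Q>0\}$ is periodic. Its \emph{domain} is the open set
\[
W=\{Q(\xi)>0\}\subseteq S^*P.
\]
\end{definition}

We view $h$ as an invariant Hamiltonian on $W$. There is $\tau>0$ such that $\varphi_h^\tau=\id_W$.

\begin{example}\label{ex:besse}
Let $N=F\times B$, where $F$ is closed and connected, $\dim F>0$, and $B$ is a Besse manifold. The squared norm of the $B$-component of a covector is a periodic cometric. If a finite group $\Gamma$ acts freely on $F$ and isometrically on $B$, this form descends to a periodic cometric on $(F\times B)/\Gamma$.
\end{example}

\section{From a Periodic Flow to Arbitrary Flows}\label{sec:flows}

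In this section, we fix a periodic cometric $Q$ with domain $W$, and show that the flow of every invariant Hamiltonian on $W$ is attainable.

Let $\cH$ be the space of invariant Hamiltonians on $W$. These are functions of $(x,\xi,\eta)$, and their Poisson bracket is the bracket of $T^*N$, with $\eta$ as a parameter. For $H\in\cH$, the map $\varphi_H^t$ is defined at those points whose trajectory stays in $W$ up to time $t$. Set
\[
\cC=\{H\in\cH\mid \varphi_H^t\text{ is attainable for all }t>0\},\qquad \fg=\cC\cap(-\cC).
\]
We call the Hamiltonians $\xi(Y)+\langle\eta,b(x)\rangle$ of invariant vector fields \emph{linear}.

\begin{lemma}\label{lem:algebra}
The set $\fg$ is a closed Lie subalgebra of $\cH$. It contains the linear Hamiltonians, and it contains $fh$ for every $f\in C^\infty(N)$.
\end{lemma}

\begin{proof}
Flows depend continuously on their Hamiltonians, so $\cC$ is closed. It is stable under multiplication by positive constants. We use the standard product formulas
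\[
\varphi_{H+K}^t=\lim_{k\to\infty}\bigl(\varphi_H^{t/k}\varphi_K^{t/k}\bigr)^k,\qquad
\varphi_{\pm\{H,K\}}^t=\lim_{k\to\infty}\bigl(\varphi_K^{-s}\varphi_H^{-s}\varphi_K^{s}\varphi_H^{s}\bigr)^k,
\]
where $s=\sqrt{t/k}$ and the sign depends on conventions. On each compact subset of the domain of the left side, the right side is defined for large $k$ and converges uniformly. Applying this to the lifts of the flows to jet bundles gives convergence of the derivatives. So $\cC$ is stable under sums, and $\fg$ is a Lie algebra.

Let $Q_0(\zeta)=|\zeta|_{g_0}^2$. Let $\ell$ be linear, and let $f>0$. By Example \ref{ex:constant}, the set $\cC$ contains
\[
\epsilon\sqrt{Q_0}+\ell\quad\text{and}\quad f\sqrt{Q+\epsilon^2Q_0}
\]
for all $\epsilon>0$. Letting $\epsilon\to0$, we find $\ell\in\cC$ and $fh\in\cC$. By periodicity, $\varphi_h^{-t}=\varphi_h^{k\tau-t}$ for all integers $k$, so $-h\in\cC$. For arbitrary $f$, take a large constant $c$, and write $fh=(f+c)h-ch\in\cC$.
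\end{proof}

\begin{proposition}\label{prop:all}
We have $\fg=\cH$. That is, $\varphi_H^t$ is attainable for every $H\in\cH$ and every $t\in\R$.
\end{proposition}

\begin{proof}
Let
\[
\fm=\{G\in\cH\mid fG\in\fg\text{ for all }f\in C^\infty(N)\}.
\]
This is a $C^\infty(N)$-module inside $\fg$, and it contains $h$ and the linear Hamiltonians. For a one-form $\theta$ on $N$, let $\partial_\theta$ be the derivative with respect to $\xi$ in the direction $\theta_x$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:product}
G,K\in\fm\quad\Longrightarrow\quad\partial_\theta(GK)\in\fm .
\end{equation}
For $f\in C^\infty(N)$, the Leibniz rule gives
\[
\{fG,K\}-\{G,fK\}=\{f,GK\}=\pm\partial_{df}(GK).
\]
The left side is in $\fg$. Replacing $G$ by $f'G$, with $f'\in C^\infty(N)$, we get $\partial_{f'df}(GK)\in\fg$. Every one-form on $N$ is a finite sum of forms $f'df$, and $f\partial_\theta=\partial_{f\theta}$. This proves \eqref{eq:product}.

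\emph{Step 2.} We claim that $\ell\ell'/h\in\fm$ for all linear $\ell$ and $\ell'$. Since $\partial_\theta\ell\in C^\infty(N)$, Step 1 shows that, for $G\in\fm$,
\[
\ell\,\partial_\theta G=\partial_\theta(G\ell)-(\partial_\theta\ell)\,G\in\fm .
\]
Using this twice,
\[
\ell\ell'\,\partial_\theta^2h=\ell'\,\partial_\theta(\ell\,\partial_\theta h)-(\partial_\theta\ell)\,\ell'\,\partial_\theta h\in\fm .
\]
Choose a splitting $T^*N=E\oplus\ker Q$. Multiply local $Q$-orthonormal frames of $E$ by functions whose squares form a partition of unity. This gives finitely many sections $\theta_a$ of $E$ such that $\sum\partial_{\theta_a}^2$ is the Laplacian along the fibres of $E$. Then $\sum\partial_{\theta_a}^2h=(r-1)/h$. Because $r\geq2$, the claim follows.

\emph{Step 3.} We claim that $\ell_1\cdots\ell_d/h^{d-1}\in\fm$ for all $d\geq0$ and all linear $\ell_i$. Let $\xi'$ be the component of $\xi$ in $\ker Q$. Every linear Hamiltonian is the sum of one that is a linear function of $\xi'$ alone and one that is independent of $\xi'$. So we may assume each $\ell_i$ is of one of these two kinds. Choose finitely many sections $\theta_j$ of $\ker Q$, and linear Hamiltonians $\lambda_j$, such that $\sum\lambda_j\theta_j=\xi'$. Then $\sum\lambda_j\partial_{\theta_j}$ is the Euler operator of $\ker Q$, which annihilates $h$, and $\sum\partial_{\theta_j}\lambda_j=\dim N-r$.

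The claim holds for $d=0$. Suppose $G=\ell_1\cdots\ell_d/h^{d-1}\in\fm$. By Steps 1 and 2, the module $\fm$ contains
\[
\sum_j\partial_{\theta_j}\Bigl(G\cdot\frac{\ell_{d+1}\lambda_j}{h}\Bigr)=(\dim N-r+e)\,\frac{G\,\ell_{d+1}}{h},
\]
where $e\geq 0$ is the number of factors of the first kind among $\ell_1,\dots,\ell_{d+1}$. Because $r<\dim N$, the coefficient is positive, and the claim follows by induction.

\emph{Step 4.} Restriction identifies $\cH$ with the space of smooth functions on $\{h=1\}$, which is a closed submanifold of the vector bundle $T^*N\times\R^m\to N$. By Step 3, $\fm$ contains the restrictions of all smooth fibrewise polynomial functions on this bundle. These are dense, by the Weierstrass approximation theorem. Since $\fg$ is closed, $\fg=\cH$.
\end{proof}

Periodicity has a second consequence: an observer can travel any distance while the front is almost restored.

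\begin{lemma}\label{lem:wait}
For all $p,q\in P$, there is a sequence of blocks whose propagators converge to the identity on $W$, such that each block has an observer that starts at $p$ and ends at $q$.
\end{lemma}

\begin{proof}
Let $g_\epsilon$ be the metric whose dual norm is $h_\epsilon=\sqrt{Q+\epsilon^2Q_0}$. On $W$, this Hamiltonian depends smoothly on $\epsilon^2$. So, on compact subsets of $W$, the map $\varphi^\tau_{h_\epsilon}$ differs from the identity by $O(\epsilon^2)$. The same holds for its lifts to jet bundles.

Let $d$ be the $g_0$-distance from $p$ to $q$, and let $\nu=\lceil (d+1)/(\epsilon\tau)\rceil$. Since $\nu\epsilon^2\to0$ as $\epsilon\to0$, the iterates $\varphi_{h_\epsilon}^{\nu\tau}$ converge to the identity on $W$. On the other hand, $g_\epsilon\leq\epsilon^{-2}g_0$. So a shortest $g_0$-geodesic from $p$ to $q$, traversed in time $\nu\tau$, is an observer for the medium $(g_\epsilon,0)$. Turn this medium into a block as in Example \ref{ex:constant}, and let the observer rest during the two added intervals.
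\end{proof}

\section{Focusing a Front Exactly}\label{sec:focus}

In this section, we prove two lemmas that together send a piece of a Legendrian through a single point. The first is an invariant version of the normal form for conic Lagrangians in \cite[Section 21.2]{Hor}.

\begin{lemma}\label{lem:germ}
Let $L\subseteq S^*P$ be a Legendrian that is transverse to $Z$ at a point $z\in L\cap Z\cap W$. Let $q$ be the base point of $z$. Then there is $K\in\cH$, whose flow is complete on $W$, such that $\varphi_K^1$ takes a neighbourhood of $z$ in $L$ into $S_q$.
\end{lemma}

\begin{proof}
Let $\hat L$ be the cone over $L$, and let $T$ be its tangent space at a covector $(\xi_0,0)$ representing $z$. By transversality, $d\eta:T\to\R^m$ is onto. A vector of $T$ whose only non-zero component is in the $y$ direction would pair non-trivially with $T$ under the symplectic form, so there is no such vector. Therefore $T\cap\ker d\eta$ projects isomorphically onto a Lagrangian subspace $T'$ of $T_{\xi_0}(T^*N)$.

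Choose a function $x^1$ on $N$ such that the graph of $dx^1$ passes through $\xi_0$ and is transverse to $T'$ there. As $\xi_0\neq0$, we can complete $x^1$ to coordinates on $N$. Centre the coordinates $(x,y)$ at $q$. In the induced cotangent coordinates, the graph of $dx^1$ is a level set of $\xi$. Hence $(\xi,\eta)$ are coordinates on $\hat L$ near $(\xi_0,0)$, and locally
\[
\hat L=\{x=a(\xi,\eta),\ y=b(\xi,\eta)\},
\]
where $a$ and $b$ are homogeneous of degree zero and vanish at $z$.

Let $K_0=\langle\xi,a\rangle+\langle\eta,b\rangle$. The Liouville form vanishes on $\hat L$, so $dK_0=\langle a,d\xi\rangle+\langle b,d\eta\rangle$. Thus the flow of $-K_0$ fixes $z$, keeps $(\xi,\eta)$ constant, and takes $(a,b)$ to $(0,0)$ in time one. Let $K=-\chi K_0$, where $\chi$ is a compactly supported function on $W/\R^m$, supported where $K_0$ is defined, and equal to one near the image of $z$.
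\end{proof}

By Proposition \ref{prop:all}, blocks can only approximate $\varphi^1_K$. The second lemma removes the error.

\begin{lemma}\label{lem:exact}
Let $q\in P$, and let $4\delta>0$ be less than the injectivity radius of $g_0$. Let $B$ be an open ball of dimension $\dim P-1$, and let $j_k:B\to S^*P$ be Legendrian embeddings that converge to an embedding $j:B\to\varphi^{-2\delta}(S_q)$. Let $A\subseteq B$ be compact, with $j(A)\subseteq Z$. Then there is a neighbourhood $V$ of $A$ and, for each large $k$, a block over $[0,3\delta]$, such that
\begin{itemize}
\item the constant curve $q$ is an observer, and at time $2\delta$ it meets every ray that starts in $j_k(V)$;
\item the propagators converge to $\varphi^{3\delta}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $q=(x_0,0)$. Let $s$ be the distance from $x_0$ in $N$. Let $\rho=\sqrt{s^2+|y|^2}$ be the distance from $q$, and let $f=2\delta-\rho$. Then $\varphi^{-2\delta}(S_q)$ consists of the covectors $df$ along the sphere $\{\rho=2\delta\}$. Consider the regions
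\[
R=\{\delta\leq s\leq\tfrac52\delta,\ |y|\leq\tfrac14\delta\}\ \subseteq\ R'=\{\tfrac12\delta\leq s\leq3\delta,\ |y|\leq\delta\}.
\]
The base points of $j(A)$ have $y=0$. Choose a relatively compact neighbourhood $V$ of $A$ such that the base points of $j(\overline V)$ have $|y|<\delta/4$. For $0\leq t\leq\delta/2$, the set $\varphi^t(j(\overline V))$ then lies over the interior of $R$.

\emph{Step 1: the perturbed front.} In polar coordinates $(\rho,\omega)$ about $q$, write the base point of $j_k$ as $(\rho_k,\omega_k)$. Then $\rho_k\to2\delta$, and $\omega_k$ converges to an open embedding of $B$ in the unit sphere. Take $\chi\in C_c^\infty(B)$ equal to one near $\overline V$. For large $k$, the map $\omega_k$ is an embedding near the support of $\chi$. The function $w_k=(\chi\cdot(\rho_k-2\delta))\circ\omega_k^{-1}$ extends by zero to the unit sphere, and $w_k\to0$.

Let $f_k$ be the signed distance from the hypersurface $\Sigma_k=\{\rho=2\delta+w_k(\omega)\}$, positive on the side of $q$. The normal exponential map of $\Sigma_k$ converges to that of the sphere. Hence, near $R'$ and for large $k$, the function $f_k$ is smooth, $|df_k|=1$, and $f_k\to f$. Because $j_k$ is Legendrian and close to $j$, the set $j_k(V)$ consists of covectors $df_k$ along $\Sigma_k$.

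\emph{Step 2: the correction.} Choose a smooth function $\beta(t)$ that is $0$ for $t\leq\delta/4$ and $1$ for $t\geq\delta/2$. On $[0,3\delta]\times R'$, set
\[
u=(1-\beta)f_k+\beta f-t,\qquad e=-(\partial_tu+|du|_{g_0}).
\]
Here $d$ is the differential on $P$, and we suppress the index $k$. Then $u\to f-t$ and $e\to0$. Moreover $e$ vanishes unless $\delta/4\leq t\leq\delta/2$. We look for a vector field $Y_t$, of the form allowed in a block, such that $du(Y_t)=e$ on $R$.

For fixed $x$, the map $y\mapsto\partial_yf=-y/\rho$ takes the balls $|y|\leq\delta$ and $|y|\leq\delta/2$ diffeomorphically onto two nested balls centred at $0$. So, for large $k$, the map $y\mapsto v=\partial_yu$ is an embedding of the ball $|y|\leq\delta$, whose image contains the segment from $0$ to $v(y)$ whenever $|y|\leq\delta/2$. Let $y=\gamma(t,x)$ be the point where $v=0$. Define a vector field on $\{\delta/2\leq s\leq 3\delta\}\subseteq N$ by
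\[
a(t,x)=\frac{e\,\nabla_xu}{|\nabla_xu|^2}\,\bigl(t,x,\gamma(t,x)\bigr).
\]
The function $e'=e-du(a)$ vanishes where $v=0$. Express it in the coordinates $(t,x,v)$, and for $|y|\leq\delta/2$ set
\[
b=\int_0^1(\partial_ve')(t,x,\sigma v)\,d\sigma\in\R^m .
\]
Then $\langle\partial_yu,b\rangle=e'$, that is, $du(a+b)=e$.

Multiply $a$ by a fixed cutoff function of $s$, and multiply $b$ by a fixed cutoff function of $(s,y)$, both equal to one on $R$ and supported in the interior of the respective domain. Let $Y_t$ be the sum. Then $(g_0,Y_t)$ is a block, and $Y_t$ vanishes near $q$. Since $Y_t\to0$, the propagators converge to $\varphi^{3\delta}$.

\emph{Step 3: the rays.} On $R$, the function $u$ solves the Hamilton--Jacobi equation $\partial_tu+H_t(du)=0$ of this block. For large $k$, the rays that start in $j_k(V)$ stay over $R$ for $0\leq t\leq\delta/2$. They start on the graph of $du$, so they remain on it. Because $H_t$ is homogeneous of degree one, $u$ is constant along them, and hence is zero. At time $\delta/2$, each of these rays is therefore a covector $-d\rho$ at a point where $\rho=3\delta/2$. From then on $Y_t=0$, so the ray follows a radial geodesic, and reaches $q$ at time $2\delta$.
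\end{proof}

\section{One Observer Meets All the Rays}\label{sec:main}

In this section, we assemble the spacetime. We begin with the rays that one periodic cometric can steer. All our observers meet rays by way of Lemma \ref{lem:exact}, which we apply finitely often. So we only ever use finitely many meeting times, and these are times near which the observer is at rest.

\begin{proposition}\label{prop:phase}
Let $Q$ be a periodic cometric on $N$, with domain $W$. Let $L\subseteq S^*P$ be a Legendrian, and let $X\subseteq L\cap Z\cap W$ be a compact set along which $L$ is transverse to $Z$. Let $W'$ be a relatively compact open subset of $W$ that contains $X$, and let $p\in P$. Then there are a neighbourhood $V$ of $X$ in $L$, and a sequence of blocks, such that
\begin{itemize}
\item each block has an observer that starts at $p$ and meets every ray that starts in $V$;
\item the propagators converge to the identity on $W'$.
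\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:germ}, we can write $X$ as a finite union of compact sets $A_i$ with the following property. The set $A_i$ lies in an open ball $B_i\subseteq L\cap W'$, and the time-one map $\psi_i:W\to W$ of some element of $\cH$ takes $B_i$ into a fibre $S_{q_i}$.

Start with the constant blocks $(g_0,0)$ over $[0,1/k]$. Suppose we have a sequence of blocks whose propagators converge to the identity on $W'$, and whose observers meet the rays from fixed neighbourhoods of $A_1,\dots,A_{i-1}$. Choose $\delta$ as in Lemma \ref{lem:exact}, so small that $\varphi^t\psi_i(W')\subseteq W$ for $|t|\leq2\delta$. We append four sequences of blocks.
\begin{enumerate}[label=(\roman*)]
\item By Proposition \ref{prop:all}, there are blocks whose propagators converge to $\varphi^{-2\delta}\psi_i$ on $W'$. Append them, and let the observers follow $Y_t$.
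\item By Lemma \ref{lem:wait} and a diagonal argument, there are blocks whose propagators converge to the identity on $W$, and in which the observers travel from their current positions to $q_i$. Append them.
\item Let $j_k$ be the restriction to $B_i$ of the propagator of the $k$th block built so far. Then $j_k$ converges to $j=\varphi^{-2\delta}\psi_i|_{B_i}$, and $j(A_i)\subseteq Z$. Discard finitely many terms, append the blocks from Lemma \ref{lem:exact}, and let the observers rest at $q_i$. They now meet all rays from a fixed neighbourhood of $A_i$.
\item By Proposition \ref{prop:all}, there are blocks whose propagators converge to $\psi_i^{-1}\varphi^{-\delta}$ on $\varphi^{\delta}\psi_i(W')$. Append them, and let the observers follow $Y_t$.
\end{enumerate}
The resulting propagators converge on $W'$ to $\psi_i^{-1}\varphi^{-\delta}\varphi^{3\delta}\varphi^{-2\delta}\psi_i=\id$. The proposition follows by induction on $i$.
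\end{proof}

We will use one factor of $M$ at a time, and let $\R^m$ stand for a chart of the factors that we have not yet used.

\begin{definition}[Partial refocusing]
A \emph{partial refocusing} of $N\times\R^m$ consists of a medium over some $[0,T]$ that is independent of $t$ near both ends, an observer that starts at a point $p$, and an open set $O\subseteq S_p$, such that
\begin{itemize}
\item the rays that start in $S_p$ are defined on all of $[0,T]$;
\item the observer meets each ray that starts in $O$ at one of finitely many positive times, near which it is at rest;
\item the rays that start in $S_p\smallsetminus O$ end outside $Z$.
\end{itemize}
\end{definition}

If $m=0$, the last condition forces $O=S_p$.

\begin{lemma}\label{lem:base}
If $N=M_1\times M_2$ is a product of two Besse manifolds, then $N\times\R^m$ has a partial refocusing for every $m\geq0$.
\end{lemma}

\begin{proof}
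Let $Q_1$ and $Q_2$ be the periodic cometrics of the two factors, from Example \ref{ex:besse}. Their sum is positive definite. Fix $p\in P$. The fibre $S_p$ is transverse to $Z$, and $S_p\cap Z$ is the union of the compact sets
\[
X_1=S_p\cap Z\cap\{Q_1\geq Q_2\},\qquad X_2=S_p\cap Z\cap\{Q_1\leq Q_2\}.
\]
Let $D=\{Q_2=0\}\subseteq S^*N$. Give $S^*N$ a Riemannian metric. Choose $\epsilon>0$, less than half its injectivity radius, such that the closed $\epsilon$-neighbourhood $C$ of $D$ lies in $\{Q_1>Q_2\}$.

Apply Proposition \ref{prop:phase} to $Q_1$, $S_p$, and $X_1$, with $W'$ containing the copy of $C$ in $Z\cap\{y=0\}$. We get a block whose observer meets the rays from a neighbourhood of $X_1$. We may take its propagator $\Phi$ to induce a diffeomorphism $\bar\Phi$ of $S^*N$ that moves each point of $C$ by less than $\epsilon$.

We claim that $D\subseteq\bar\Phi(C)$. Let $z\in D$, and let $\Delta\subseteq C$ be the closed $\epsilon$-ball about $z$. Short geodesics give a homotopy from the inclusion of $\partial\Delta$ to $\bar\Phi|_{\partial\Delta}$, inside the $2\epsilon$-ball about $z$ with $z$ removed. If $z\notin\bar\Phi(\Delta)$, then $\partial\Delta$ would be null-homotopic in this punctured ball, which it is not.

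The map $\bar\Phi$ is injective, and the image of $X_2$ in $S^*N$ misses $C$. By the claim, $Q_2>0$ on $\Phi(X_2)$. Since $\Phi$ preserves $Z$, the Legendrian $\Phi(S_p)$ is transverse to $Z$. So we can append a block from Proposition \ref{prop:phase}, applied to $Q_2$, $\Phi(S_p)$, and $\Phi(X_2)$, with the observer starting at its current position. The observer now meets the rays from an open neighbourhood $O$ of $S_p\cap Z$. The other rays start outside $Z$, so they end outside $Z$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $B$ be a Besse manifold of dimension $n'$. Let a finite group $\Gamma$, possibly trivial, act freely on $N$, and effectively and isometrically on $B$. Set $N'=(N\times B)/\Gamma$. If $N\times\R^{n'+m'}$ has a partial refocusing, then so does $N'\times\R^{m'}$.
\end{lemma}

\begin{proof}
Write $m=n'+m'$, and $P=N\times\R^m$, and $P'=N'\times\R^{m'}$. Split $\eta=(\eta_1,\eta')\in\R^{n'}\times\R^{m'}$. Denote by $g_0'$ and $Z'=\{\eta'=0\}$ the objects for $P'$ that correspond to $g_0$ and $Z$. Let $Q'$ be the periodic cometric on $N'$ from Example \ref{ex:besse}.

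Let $j:S_p\to S^*P$ be the embedding that takes the start of a ray to its end. Where $\eta\circ j\neq0$, we have the map $(\eta/|\eta|)\circ j$ to the sphere $S^{m-1}$. By parametric transversality, almost every rotation of this map is transverse to the subsphere $\{\eta'=0\}$. After transporting the partial refocusing by a rotation of $\R^m$, we may assume the map itself is transverse.

Some point of $B$ has trivial stabilizer. Identify a small ball about it with $\R^{n'}$. This makes $N\times\R^{n'}$ an open subset of $N'$, and hence makes $P$ an open subset of $P'$. Over $P$, we have $Q'>0$ exactly where $\eta_1\neq0$. Since $\eta\circ j\neq0$ on $S_p\smallsetminus O$, the following holds:
\begin{equation}\label{eq:open}
\begin{gathered}
\text{if $v\in S_p\smallsetminus O$ and $j(v)\in Z'$,}\\
\text{then $Q'(j(v))>0$ and $j$ is transverse to $Z'$ at $v$.}
\end{gathered}
\end{equation}

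The observer and the projections of the rays from $S_p$ stay in a compact subset of $P$. Away from this set, patch the medium to $(g_0',0)$ with a time-independent partition of unity. We get a medium on $P'$ with the same rays from $S_p$ and the same observer. Next, append a short time interval, in which we interpolate from the final value of this medium to $(g_0',0)$, and let the observer follow $Y_t$. Because $S_p\smallsetminus O$ is compact, condition \eqref{eq:open} is stable under $C^1$-small changes of $j$. So, if the interval is short enough, it holds for the new endpoint map, which we again call $j$.

Finally, append a block from Proposition \ref{prop:phase}, applied to $Q'$, the Legendrian $j(S_p)$, and $X=j(S_p\smallsetminus O)\cap Z'$. Let $V$ be the resulting neighbourhood of $X$, which we take to be open. The observer meets the rays from $O\cup j^{-1}(V)$. Every other ray is outside $Z'$ at the start of the last block, and hence also at its end.
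\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $F=M_1\times\dots\times M_k$ be a product of $k\geq2$ Besse manifolds. Let $M$ be either
\begin{enumerate}[label=\textup{(\roman*)}]
\item the manifold $F$, or
\item a quotient $(F\times B)/\Gamma$, where the finite group $\Gamma$ acts smoothly and freely on $F$, and effectively and isometrically on a Besse manifold $B$.
\end{enumerate}
Then $\R\times M$ carries a smooth globally hyperbolic Lorentzian metric, with Cauchy surfaces $\{t\}\times M$, and a smooth timelike curve through distinct events $e_0,e_1,\dots,e_l$, in this order, such that every light ray through $e_0$ passes through one of $e_1,\dots,e_l$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:base}, there is a partial refocusing of $M_1\times M_2\times\R^m$, where $m=\dim M-\dim(M_1\times M_2)$. Apply Lemma \ref{lem:step}, with the trivial group, to $M_3,\dots,M_k$ in turn. In case (ii), apply it once more, to $B$ and $\Gamma$. We get a partial refocusing of $M\times\R^0$, and for it $O=S_p$.

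Extend the medium to all $t\in\R$, keeping it constant for $t\leq0$ and for $t\geq T$, and extend the observer by integral curves of $Y_t$. Take the metric \eqref{eq:metric}. Let $e_0=(0,p)$, and let $e_1,\dots,e_l$ be the events on the graph of the observer at the meeting times. The condition $|\dot c-Y_t|_{g_t}<1$ is open, and is convex in $\dot c$. The observer has no corner at time $0$ or at a meeting time. So we can round its corners without moving the events $e_i$.
\end{proof}

\begin{corollary}\label{cor:BS}
For every $n\geq4$, the manifold $S^2\times S^{n-2}$ is the Cauchy surface of an observer-refocusing spacetime. It does not satisfy \textup{(B)}. In particular, it is not the Cauchy surface of any strongly refocusing spacetime.
\end{corollary}

\begin{proof}
The first statement is a case of Theorem \ref{thm:main}. This manifold is simply connected, and its cohomology ring needs two generators. For the last statement, we use the theorem of \cite{FLS}: if a closed connected manifold $M$ of dimension at least two admits a positive Legendrian isotopy from a fibre of $S^*M$ to itself, then $M$ satisfies (A) and (B). The light fronts of a strongly refocusing spacetime form a positive Legendrian isotopy between two fibres. We can take these to be the same fibre, by choosing the splitting $\R\times M$ so that the two events lie over the same point.
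\end{proof}

\begin{corollary}\label{cor:groups}
Every finite group is the fundamental group of an observer-refocusing spacetime with closed Cauchy surface.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:BS}, we may assume the group $\Gamma$ is not trivial. We recall the standard free action of $\Gamma$ on a product of spheres. Each cyclic subgroup $C\subseteq\Gamma$ acts freely on $S^3\subseteq\mathbb{C}^2$, by roots of unity. Let
\[
F_C=\{\phi:\Gamma\to S^3\mid \phi(c\gamma)=c\,\phi(\gamma)\text{ for all }c\in C,\ \gamma\in\Gamma\}.
\]
This is a product of $[\Gamma:C]$ copies of $S^3$, and $\Gamma$ acts on it by $(\gamma'\phi)(\gamma)=\phi(\gamma\gamma')$. A non-trivial $c\in C$ has no fixed point in $F_C$, since $(c\phi)(1)=c\,\phi(1)\neq\phi(1)$. So $\Gamma$ acts freely on $F=\prod_CF_C$.

Let $B$ be the unit sphere in the representation $\R[\Gamma]\oplus\R^2$, where $\Gamma$ acts trivially on $\R^2$. Then $(F\times B)/\Gamma$ has fundamental group $\Gamma$, and Theorem \ref{thm:main} applies to it.
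\end{proof}

\section{A non-example}\label{sec:nonexample}

Bauermeister's paper \cite{Bau} ends with a contact-theoretic conjecture modelled on his results. In this section, we point out that the most direct translation of observer-refocusing into contact geometry imposes no restriction on the topology. Recall that a smooth family $j_t$ of Legendrian embeddings is \emph{positive} if $\alpha(\partial_tj_t)>0$, where $\alpha$ is a contact form that gives the standard co-orientation. The rays of a medium form such a family.

\begin{proposition}\label{prop:contact}
Let $M$ be any manifold of dimension $n\geq2$, and let $p\in M$. There is a positive family of Legendrian embeddings $j_t:S_p\to S^*M$, for $0\leq t\leq2$, such that $j_0$ is the inclusion, and every $v\in S_p$ satisfies $j_1(v)\in S_p$ or $j_2(v)\in S_p$.
\end{proposition}

\begin{proof}
Fix $z\in S_p$. A Darboux ball about $z$ contains a positively transverse circle, and after a contact isotopy we may assume the circle passes through $z$. By the neighbourhood theorem \cite[Section 2.5]{Gei}, a neighbourhood of the circle is contactomorphic to a neighbourhood of $\R/\Z\times\{0\}$ in $\R/\Z\times\R^{2n-2}$, with the contact form $d\theta+\sum(a_i\,db_i-b_i\,da_i)$. The contact vector field $\partial_\theta$ has a positive Hamiltonian. Patch it to the Hamiltonian of a complete geodesic flow. We get a complete positive contact flow $\psi_t$ on $S^*M$, such that $\psi_1$ and $\psi_2$ are the identity on a neighbourhood $U$ of $z$.

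Choose an isotopy $\sigma_t$ of the sphere $S_p$, starting at the identity, such that $\sigma_1$ takes one closed hemisphere into $U$, and $\sigma_2$ takes the opposite one into $U$. Let $j_t=\psi_t\sigma_t$. Since $\alpha$ vanishes on the Legendrians $\psi_t(S_p)$, this family is positive.
\end{proof}

So property (A) depends on more than positivity, and Theorem \ref{thm:main} shows that property (B) fails even for the families that come from Lorentzian metrics. It remains to ask whether (A) is the only restriction: is every closed manifold with finite fundamental group the Cauchy surface of an observer-refocusing spacetime? Our construction needs periodic cometrics, and we do not know the answer for the connected sum of two copies of $S^2\times S^2$.

\end{document}
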